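\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\Hopf}{\mathsf{Hopf}_{\Bbbk,\mathrm{coc}}}
\newcommand{\GG}{\mathsf{G}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\ab}{\mathsf{ab}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Prim}{\mathrm{Prim}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Dist}{\mathrm{Dist}}
\newcommand{\Hker}{\mathrm{Hker}}
\newcommand{\BB}{\mathrm{Bar}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\hq}{/\!/}

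\begin{document}

\title[A Loday--Quillen--Tsygan theorem in positive characteristic]{A Loday--Quillen--Tsygan theorem for cocommutative Hopf algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An associative algebra $A$ determines connected cocommutative Hopf algebras $\GL_n(A)$. In characteristic zero they are the enveloping algebras of $\mathfrak{gl}_n(A)$, whose stable homology is given by the Loday--Quillen--Tsygan theorem. We determine their stable homology in positive characteristic, for every $A$ and in all degrees: it is the homology of a product of Eilenberg--Mac\,Lane spaces, prescribed by the derived functors of the first Hochschild homology. Stability holds in degrees below $n$. For a smooth commutative algebra over a perfect field, the generators are the differential forms killed by a power of the Cartier operator. We also show that the fundamental group of the commutator subalgebra of $\GL_\infty(A)$, in the sense of Gran and Sciandra, is a Hopf-algebraic $K_2$. For a smooth affine curve with $s$ punctures and $p$-rank $\gamma$, it is a formal torus of dimension $\gamma+s-1$.
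\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this article is to compute the homology of the general linear objects in the category $\Hopf$ of cocommutative Hopf algebras, when the field $\kk$ has positive characteristic. This category is semi-abelian \cite{GSV}, and M.~Gran and A.~Sciandra \cite{GS} have attached to each of its objects $B$ a fundamental group $\pi_1(B)$, given by a Hopf formula (see \cite{BGS} for an extension to Hopf braces). Their theory is modelled on groups and Lie algebras, where some of the main applications of homology concern matrices. The Schur multiplier of the elementary group of a ring is its $K_2$ \cite{Mi}, and that of the Lie algebra $\mathfrak{sl}(A)$ is the cyclic homology group $\mathrm{HC}_1(A)$ \cite{KL}. In characteristic zero, the theorem of J.-L.~Loday, D.~Quillen \cite{LQ} and B.~Tsygan \cite{Ts} gives the whole homology of $\mathfrak{gl}(A)$:
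\begin{equation}\label{LQT}
\Tor_*^{U(\mathfrak{gl}(A))}(\kk,\kk)\cong\Sym\big(\mathrm{HC}_{*-1}(A)\big),
\end{equation}
where the right-hand side is a free graded-commutative algebra.

The Hopf algebra in \eqref{LQT} has a description that makes sense over any field. Let $\GL_n(A)$ be the universal connected cocommutative Hopf algebra with an algebra map to $M_n(A)$, and let $\GL(A)=\bigcup_n\GL_n(A)$. In characteristic zero $\GL(A)=U(\mathfrak{gl}(A))$. In characteristic $p$ one obtains the hyperalgebra of the formal general linear group of $A$, which contains all divided powers. For instance, $\GL_n(\kk)$ is the distribution algebra of the algebraic group $\mathbf{GL}_n$. The two tools used to prove \eqref{LQT}, the Chevalley--Eilenberg complex and complete reducibility, are then unavailable.

To state what replaces \eqref{LQT}, choose a free simplicial resolution $P_\bullet\to A$ and put
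\[
T_i(A)=H_{i-1}\big(\HH_1(P_\bullet)\big),\qquad i\geq1,
\]
where $\HH$ is Hochschild homology. In characteristic zero $T_i(A)$ is the reduced cyclic homology of $A$ in degree $i-1$, by a theorem of B.~Feigin and B.~Tsygan \cite{FT}. Our main result (Theorem \ref{thm:main}) says that, in characteristic $p$ and for every algebra $A$,
\begin{equation}\label{main}
\Tor_*^{\GL(A)}(\kk,\kk)\cong H_*\Big(\prod_{i\geq1}K\big(\mathbb Z^{\oplus\dim T_i(A)},i\big);\kk\Big).
\end{equation}
The right-hand side is the derived symmetric algebra on $T_*(A)$, and it is known explicitly from the work of H.~Cartan \cite{Ca}. The same formula holds for $\GL_n(A)$ in degrees less than $n$ (Theorem \ref{thm:stability}). If $A$ is smooth and commutative and $\kk$ is perfect, then $T_i(A)$ is the space $B_\infty\Omega^i_A$ of forms killed by a power of the Cartier operator (Theorem \ref{thm:smooth}).

The key case is that of a free algebra $P$, for which we show that the abelianisation map of $\GL(P)$ induces an isomorphism in homology (Theorem \ref{thm:free}). For a general $A$, the bar construction of $\GL(A)$ is therefore equivalent to a simplicial \emph{commutative} Hopf algebra, whose homology can be determined.

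The last section returns to the fundamental group. The abelianisations of the $\GL(P_s)$ form a simplicial object in an abelian category, and we denote its homology objects by $\KK_1(A),\KK_2(A),\dots$. For $\EE(A)=[\GL(A),\GL(A)]$ we prove that
\[
\pi_1(\EE(A))\cong\KK_2(A)
\]
(Theorem \ref{thm:pi1}). When $A$ is the ring of functions of a smooth affine curve over an algebraically closed field, with $s$ punctures and $p$-rank $\gamma$, this is the distribution algebra of a torus of dimension $\gamma+s-1$ (Theorem \ref{thm:curve}). By contrast, the Schur multiplier $\Omega^1_A/dA$ of the Lie algebra $\mathfrak{sl}(A)$ is infinite-dimensional.

Several ideas in the proofs come from earlier work. The passage from free algebras to arbitrary ones follows the approach of S.~Gersten \cite{Ge} and F.~Keune \cite{Ke} to algebraic $K$-theory. Y.~Berest and A.~Ramadoss \cite{BR} related \eqref{LQT} to the invariants of representations of a cobar construction, and Section \ref{sec:free} uses a cosimplicial form of this point of view. The invariant theory that we need in characteristic $p$ is due to S.~Donkin \cite{Do,Do2}. Other close results are the $p$-adic version of \eqref{LQT} up to isogeny, due to A.~Beilinson \cite{Be}, and B.~Hennion's description of the tangent complex of $K$-theory in characteristic zero \cite{Hen}. Our results concern the hyperalgebra, and we do not compute the homology of the Lie algebra $\mathfrak{gl}(A)$ in characteristic $p$.

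\medskip

\noindent\textit{Notations and conventions}. From now on $\kk$ is a field of characteristic $p>0$. Algebras are associative, and they are unital unless stated otherwise. A cocommutative Hopf algebra is \emph{abelian} if it is commutative, and \emph{connected} if its coradical is $\kk$. We write $H^+$ for the augmentation ideal, $Q(H)=H^+/(H^+)^2$ for the indecomposables, $\Prim(H)$ for the primitives, $\mathsf S$ for the antipode, and $\Tor_*(H)=\Tor_*^H(\kk,\kk)$. Kernels in $\Hopf$ are denoted by $\Hker$, quotients by $H\hq N=H/HN^+$, and the zero object $\kk$ by $\mathbf 0$. The (co)homology of a (co)simplicial object is that of its normalised complex, and a \emph{weak equivalence} is a map inducing an isomorphism on it. Graded duals are denoted by $(-)^\vee$.

\section{Preliminaries}

This section collects the known results used later and introduces the Hopf algebras $\GL_n(A)$.

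\medskip

\noindent\textbf{Central extensions}. A surjection in $\Hopf$ is \emph{central} if its kernel lies in the centre, and \emph{cleft} if it has a section which is a coalgebra map. The abelianisation $\ab(B)=B\hq[B,B]$ is the largest commutative quotient algebra of $B$, and $B$ is \emph{perfect} if $\ab(B)=\mathbf0$. Abelian Hopf algebras form an abelian category, with $\ot$ as direct sum.

Let $F$ be the free Hopf algebra on the coalgebra $B$ \cite{Ta}, and put $\widetilde B=F\hq[\Hker(F\to B),F]$. By \cite[Proposition 5.2 and Theorem 6.2]{GS}, $\widetilde B\to B$ is a cleft central extension which maps to every cleft central extension of $B$, and
\begin{equation}\label{pi1}
\pi_1(B)=\Hker(\widetilde B\to B)\cap[\widetilde B,\widetilde B].
\end{equation}
The following facts are proved as for groups.

\begin{lemma}\label{lem:perfect}
Let $C\to B$ be a central extension.
\begin{itemize}
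\item[1)] Two morphisms $f,g\colon H\to C$ which agree in $B$ are equal if $H$ is perfect.
\item[2)] If $B$ is perfect, then $[C,C]$ is perfect and maps onto $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z$ be the kernel. In 1), the convolution $f*\mathsf Sg$ is a morphism $H\to Z$, hence trivial. In 2), $[C,C]$ maps onto $[B,B]=B$, so $C=Z[C,C]$. Since $Z$ is central, $C$ and $[C,C]$ have the same commutator.
\end{proof}

\noindent\textbf{Homology}. The space $\Tor_*(H)$ is the homology of the bar construction $\BB(H)$, the simplicial coalgebra with $\BB_m(H)=H^{\ot m}$, and $\Tor_1(H)=Q(H)$. A cocommutative Hopf algebra is flat over its Hopf subalgebras \cite{Ta2}. For a normal Hopf subalgebra $N\subseteq H$ there is therefore a spectral sequence
\begin{equation}\label{LHS}
E^2_{i,j}=\Tor_i^{H\hq N}(\kk,\Tor_j(N))\Longrightarrow\Tor_{i+j}(H),
\end{equation}
where the action on $\Tor_j(N)$ is the adjoint one. If $N$ is central, it gives an exact sequence
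\begin{equation}\label{five}
\Tor_2(H)\to\Tor_2(H\hq N)\to Q(N)\to Q(H).
\end{equation}

\begin{lemma}\label{lem:Q}
Let $N\subseteq H$ be abelian Hopf algebras. If $H\hq N$ is geometrically reduced, then $Q(N)\to Q(H)$ is injective.
\end{lemma}

\begin{proof}
The algebra $H\hq N$ is a filtered union of smooth algebras, so $\Tor_*(H\hq N)$ is the exterior algebra on $Q(H\hq N)$ under the shuffle product. The first map in \eqref{five} is thus surjective.
\end{proof}

\noindent\textbf{The Hopf algebra of units}. Let $R$ be a possibly non-unital algebra. The space of symmetric tensors $\GG(R)=\bigoplus_{j\geq0}(R^{\ot j})^{\Sigma_j}$, with deconcatenation as coproduct, is the cofree connected cocommutative coalgebra on the vector space $R$. Put $\gamma_j(r)=r^{\ot j}$.

Let $S$ be a finite-dimensional local commutative algebra with maximal ideal $\mm$ and residue field $\kk$. The \emph{points} of $\GG(R)$ over $S$ are the group-like elements of $\GG(R)\ot S$, namely
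\[
[1+x]=\sum_j\gamma_j(x),\qquad x\in R\ot\mm.
\]
A linear map out of $\GG(R)$ is the same as a function on points which is natural in $S$. The rule $[g][h]=[gh]$ thus makes $\GG(R)$ a connected cocommutative Hopf algebra. For unital $R$, a coalgebra map $H\to\GG(R)$ from a connected cocommutative Hopf algebra corresponds to a unit-preserving linear map $H\to R$, and one is multiplicative if and only if the other is. This is the universal property mentioned in the Introduction.

The filtration of $\GG(R)$ by $j\leq N$ is multiplicative. Its associated graded algebra is the divided power algebra $\Gamma(R)$ of the vector space $R$.

\begin{definition}
For an algebra $A$ we put $\GL_n(A)=\GG(M_n(A))$, $\GL(A)=\bigcup_n\GL_n(A)$ and $\EE(A)=[\GL(A),\GL(A)]$.
\end{definition}

We have $\GL_n(\kk)=\Dist(\mathbf{GL}_n)$. In particular $\GG(\kk)$ is a union of finite products of copies of $\kk$, so it is geometrically reduced and $\Tor_{>0}(\GG(\kk))=0$. The algebraic group $\mathbf{GL}_n$ acts on $\GL_n(A)$ by conjugation, and this induces the adjoint action of $\GL_n(\kk)$. Since $\mathbf{GL}_n$ is connected, it acts trivially on any rational module on which $\GL_n(\kk)$ acts trivially.

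The Hopf algebra $\Lambda=\GG(x\kk[x])$ is that of symmetric functions: $\gamma_j(x)$ is the elementary function $e_j$ and $\gamma_1(x^j)$ is the power sum $\psi_j$. Recall that $\Lambda=\kk[e_1,e_2,\dots]$, that $\Lambda$ is self-dual, and that the $\psi_j$ form a basis of $\Prim(\Lambda)$.

\medskip

\noindent\textbf{Invariants of matrices}. For an algebra $R$, let $\mathcal O_n(R)$ be the commutative algebra representing $S\mapsto\mathrm{Alg}(R,M_n(S))$, and let $\rho\colon R\to M_n(\mathcal O_n(R))$ be the universal representation. We refer to \cite[II.4]{Ja} for good filtrations.

\begin{theorem}[{\cite{Do}}]\label{thm:Donkin}
Let $P$ be a finitely generated free algebra. The multihomogeneous components of $\mathcal O_n(P)$ have good filtrations for the conjugation action of $\mathbf{GL}_n$. The algebra $\mathcal O_n(P)^{\mathbf{GL}_n}$ is generated by the coefficients of the characteristic polynomials of the matrices $\rho(w)$, where $w$ runs through the words in the generators.
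\end{theorem}

\begin{lemma}\label{lem:good}
Let $G$ be $\mathbf{GL}_n$ or $\mathbf{SL}_n$, and let $M$ be a finite-dimensional rational module whose dual has a good filtration. Then $\Tor_i^{\Dist(G)}(\kk,M)=0$ for $i>0$, and $\kk\ot_{\Dist(G)}M$ is dual to $(M^*)^G$.
\end{lemma}

\begin{proof}
The dual of $\Tor_i^{\Dist(G)}(\kk,M)$ is $\varprojlim_rH^i(G_r,M^*)$, where the $G_r$ are the Frobenius kernels. For a reductive group and a finite-dimensional module this limit is $H^i(G,M^*)$ \cite[II.4.12]{Ja}, which vanishes for $i>0$ \cite[II.4.13, II.4.16]{Ja}.
\end{proof}

\section{The determinant over a free algebra}\label{sec:det}

In this section we describe the abelianisation of $\GL(P)$ for a free algebra $P=\kk\langle X\rangle$. Let $I$ be the ideal generated by $X$. A \emph{cyclic word} is a non-empty word taken up to rotation. Let $\mathcal L$ be a set of representatives of the cyclic words which are not proper powers, so that every cyclic word is $w^j$ for a unique $w\in\mathcal L$ and $j\geq1$. We put
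\[
\KK(P)=\ab(\GG(P)),\qquad \WW(P)=\KK(P)\hq\GG(\kk).
\]
Both are functorial for all algebra maps between free algebras. Since $\GG(P)=\GG(\kk)\ot\GG(I)$, we have $\WW(P)\cong\ab(\GG(I))$ and $\KK(P)\cong\GG(\kk)\ot\WW(P)$. The formula $[g]\mapsto\det\rho(g)$ on the points of $\GG(I)$ defines an algebra map
\[
\delta_n\colon\WW(P)\to\mathcal O_n(P)^{\mathbf{GL}_n},
\]
which is natural for augmentation-preserving maps. The next result is known \cite{Zi,Do2,Va}, and we include its short deduction from Theorem \ref{thm:Donkin}.

\begin{proposition}\label{prop:W}
The substitutions $x\mapsto w$ induce an isomorphism $\bigotimes_{w\in\mathcal L}\Lambda\cong\WW(P)$. The map $\delta_n$ is bijective in degrees at most $n$.
\end{proposition}

\begin{proof}
We may assume that $X$ is finite. By induction on the powers of $\mm$, every element of $1+I\ot\mm$ is a product of elements $1+su$, with $s\in\mm$ and $u$ a word. Hence the $\gamma_j(u)$ generate $\GG(I)$. The elements $1+su(1+tv)$ and $1+s(1+tv)u$ are conjugate, and the coefficient of $s^jt^j$ gives $\gamma_j(uv)=\gamma_j(vu)$ in $\WW(P)$. So the first map in
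\[
\bigotimes_{w\in\mathcal L}\Lambda\longrightarrow\WW(P)\xrightarrow{\ \delta_n\ }\mathcal O_n(P)^{\mathbf{GL}_n}
\]
is surjective. The second is surjective by Theorem \ref{thm:Donkin}.

The dimension of the invariants of a module with a good filtration depends only on its character, so the target has the same Hilbert series as in characteristic zero. There, in degrees at most $n$, the monomials in the traces of cyclic words form a basis \cite{Pr}. The source is a polynomial algebra with one generator for each cyclic word, so both maps are bijective in these degrees. As $n$ is arbitrary, the result follows.
\end{proof}

Thus $\WW(P)$ is a Hopf-algebraic form of the non-commutative Witt vectors \cite{Hes,Ka}. The sequence in the next statement is a non-commutative Cartier sequence. We write $\overline{\HH}_0(P)=P/(\kk+[P,P])$, where $[P,P]$ is the linear span of the commutators.

\begin{proposition}\label{prop:PQ}
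There are natural isomorphisms $\Prim(\WW(P))\cong\overline{\HH}_0(P)$ and $Q(\WW(P))\cong\HH_1(P)$. If $\kk$ is perfect, there is a natural exact sequence
\begin{equation}\label{Cartier}
0\to\overline{\HH}_0(P)\xrightarrow{\ \xi\ }\overline{\HH}_0(P)\longrightarrow\HH_1(P)\xrightarrow{\ \mathsf v\ }\HH_1(P)\to0,
\end{equation}
in which the middle map is linear, $\xi$ is the $p$-th power map and $\mathsf v$ is induced by the Verschiebung of $\WW(P)$.
\end{proposition}

\begin{proof}
The map $\gamma_1$ sends the basis $\{w^j\}$ of $\overline{\HH}_0(P)$ to the power sums of the factors $\Lambda$, which form a basis of $\Prim(\WW(P))$.

Write $a\,db$ for the class of $a\ot b$ modulo Hochschild boundaries, so that $a\,d(bc)=ab\,dc+ca\,db$. For $g\in1+P\ot\mm$ the element $g^{-1}dg$ is a cycle, and $(gh)^{-1}d(gh)=g^{-1}dg+h^{-1}dh$. Hence $[g]\mapsto g^{-1}dg$ defines a natural linear map from $Q(\WW(P))=Q(\GG(P))$ to $\HH_1(P)$. It sends $\gamma_j(w)$ to $(-1)^{j-1}w^{j-1}dw$. The symbols $u\,dx$, with $u$ a possibly empty word and $x\in X$, form a basis of the $1$-chains modulo boundaries. If $u\,dx$ is identified with the word $ux$, then $\HH_1(P)$ becomes the space of rotation-invariant elements of $I$, and $w^{j-1}dw$ becomes the sum of the distinct rotations of $w^j$. These sums form a basis.

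Under these isomorphisms, the middle map of \eqref{Cartier} is defined to be the canonical map $\Prim\to Q$. Exactness can be checked on each factor $\Lambda$. There the three maps are $\psi_j\mapsto\psi_{pj}$, $\psi_j\mapsto(-1)^{j-1}je_j$ and $e_j\mapsto e_{j/p}$, with $e_{j/p}=0$ if $p\nmid j$.
\end{proof}

\begin{proposition}\label{prop:det}
For any algebra $A$, the $n$ diagonal embeddings $\GG(A)\to\GL_n(A)$ induce the same morphism $\ab(\GG(A))\to\ab(\GL_n(A))$, and it is surjective. It is bijective if $A$ is commutative or free.
\end{proposition}

\begin{proof}
The group $\mathbf{GL}_n$ acts trivially on $\ab(\GL_n(A))$. Permutation matrices then show that the $n$ morphisms agree. The diagonal torus shows that the points $[1+xe_{ij}]$ with $i\neq j$ become trivial. By Gaussian elimination, every element of $1+M_n(A)\ot\mm$ is a product of such matrices and a diagonal one, which proves surjectivity.

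For commutative $A$ the determinant is a left inverse. For $A=P$, let $g_0$ be the constant term of $g\in1+M_n(P)\ot\mm$, and regard $\rho(g)$ as an $nN\times nN$ matrix over $\mathcal O_N(P)\ot S$. Then
\[
[g]\longmapsto[\det g_0]\ot\det(\rho(g))\det(g_0)^{-N}
\]
defines an algebra map $\ab(\GL_n(P))\to\GG(\kk)\ot\mathcal O_N(P)$ which restricts to $\mathrm{Id}\ot\delta_N$ on $\KK(P)$. These restrictions are jointly injective by Proposition \ref{prop:W}.
\end{proof}

We obtain a morphism $\det\colon\GL(P)\to\KK(P)$ with kernel $\EE(P)$, natural for all algebra maps between free algebras.

\section{The homology of $\GL$ of a free algebra}\label{sec:free}

We now prove that $\det$ induces an isomorphism in homology. The first step removes the subalgebra $D_n=\GL_n(\kk)$. We have $\GL_n(P)=U_n\#D_n$ with $U_n=\GG(M_n(I))$, and we put
\[
Y_n=\kk\ot_{D_n}\BB(U_n).
\]
This simplicial coalgebra is graded by the length of words, which we call the \emph{weight}.

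Suppose that $X$ is finite. Let $R^m$ be the free algebra on symbols $y_{l,u}$, where $1\leq l\leq m$ and $u$ is a non-empty word in $X$, and give $y_{l,u}$ the weight of $u$. An algebra map $R^m\to C$ is an $m$-tuple of elements $1+\sum_uy_{l,u}u$ of the group of series in $C\langle\!\langle X\rangle\!\rangle$ with constant term $1$. The nerve of this group is natural in $C$, so $R^\bullet$ is a cosimplicial algebra, and its structure maps preserve the weight. Taking $C=M_n(S)$ and evaluating functions on points, we get an equivariant isomorphism of cosimplicial algebras
\begin{equation}\label{dual}
\BB(U_n)^\vee\cong\mathcal O_n(R^\bullet).
\end{equation}

\begin{lemma}\label{lem:theta}
For any set $X$ there are $\mathbf{GL}_n$-invariant weak equivalences $\theta_n\colon\BB(\GL_n(P))\to Y_n$, compatible with inclusions of sets of matrix indices. The map $\BB(\GL_n(P))\to\BB(\WW(P))$ induced by $\det$ factors through $\theta_n$.
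\end{lemma}

\begin{proof}
For points $u_i$ of $U_n$ and $g_i$ of $D_n$, consider the change of variables
\[
(u_1g_1,\dots,u_mg_m)\longmapsto\big((u_1,{}^{g_1}u_2,\dots,{}^{g_1\cdots g_{m-1}}u_m),(g_1,\dots,g_m)\big).
\]
It identifies $\BB(\GL_n(P))$ with the diagonal of the bisimplicial vector space $U_n^{\ot m}\ot D_n^{\ot q}$ which, for fixed $m$, computes $\Tor_*^{D_n}(\kk,U_n^{\ot m})$. Let $\theta_n$ be induced by the projection onto $\Tor_0$. For finite $X$, the dual of each weight component of $U_n^{\ot m}$ has a good filtration, by \eqref{dual} and Theorem \ref{thm:Donkin}. So $\theta_n$ is a weak equivalence by Lemma \ref{lem:good}, and the case of infinite $X$ follows by taking unions. The remaining assertions follow from the formula, since $\GL_n(P)\to\WW(P)$ is trivial on $D_n$.
\end{proof}

In the next two statements $X$ is finite and $\kk$ is perfect. Let $V$ be the dual of the span of $X$, and let $\nu_d$ be the number of cyclic words of length $d$ in $X$.

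\begin{lemma}\label{lem:R}
The cohomology of $R^\bullet$ consists of $\kk$ in degree $0$ and of $V$ in degree $1$ and weight $1$.
\end{lemma}

\begin{proof}
Filter $R^\bullet$ by the powers of its augmentation ideal $J$. The filtration is finite in each weight, and $J^j/J^{j+1}=(J/J^2)^{\ot j}$. The normalisation of $J/J^2=(I^\vee)^{\oplus\bullet}$ is $I^\vee$, placed in degree $1$. By the K\"unneth formula, the first page of the spectral sequence is the tensor algebra on $I^\vee$ under the cup product. The coboundary of $y_{1,u}$ is $-\sum_{u=u'u''}y_{1,u'}y_{2,u''}$, so this page is the cobar complex of $P$. Its cohomology is $\mathrm{Ext}_P^*(\kk,\kk)=\kk\oplus V$, and there is no room for further differentials.
\end{proof}

The following computation is the central step. It compares the Cartier sequence with the fact that a free algebra has Hochschild homology only in degrees $0$ and $1$.

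\begin{proposition}\label{prop:key}
In weight $d\geq1$, the cohomology of $\HH_1(R^\bullet)$ is concentrated in degree $1$, where it has dimension $\nu_d$.
\end{proposition}

\begin{proof}
Let $a_d$ and $b_d$ be the parts of weight $d$ of $\HH_0(R^\bullet)$ and $\HH_1(R^\bullet)$. They are finite-dimensional in each degree. The normalisation of $R^\bullet$ in degree $m$ is spanned by the monomials in which every index $l\leq m$ occurs, so it vanishes in weights less than $m$. As $a_d$ is a quotient of $R^\bullet$, we have $H^i(a_d)=0$ for $i>d$.

Consider the normalised Hochschild complexes $R^m\ot(R^m/\kk)^{\ot q}$ in weight $d$. They form a double complex with $0\leq q\leq d$. Let $\mathcal T$ be its total complex, graded by $m-q$.

We first take cohomology in $m$. By Lemma \ref{lem:R} and the K\"unneth formula, the result is the normalised Hochschild complex of the graded algebra $\kk\oplus V$. In weight $d$ it has two terms: $1\ot V^{\ot d}$ in total degree $0$, and $V\ot V^{\ot d-1}$ in total degree $1$. The differential is
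\[
1\ot v_1\ot\dots\ot v_d\longmapsto v_1\ot\dots\ot v_d+(-1)^d(-1)^{d-1}v_d\ot v_1\ot\dots\ot v_{d-1},
\]
the second sign being the Koszul sign. Its kernel consists of the rotation-invariant tensors. Hence $\dim H^0(\mathcal T)=\nu_d$ and $H^i(\mathcal T)=0$ for $i\geq2$.

Taking homology in $q$ first, we get a long exact sequence
\[
\dots\to H^{i-1}(a_d)\to H^{i+1}(b_d)\to H^i(\mathcal T)\to H^i(a_d)\to H^{i+2}(b_d)\to H^{i+1}(\mathcal T)\to\cdots.
\]
Since $R^0=\kk$, we have $H^0(a_d)=H^0(b_d)=0$. It follows that $H^1(b_d)\cong H^0(\mathcal T)$ and
\begin{equation}\label{shift}
H^i(a_d)\cong H^{i+2}(b_d)\qquad(i\geq2).
\end{equation}

We show by induction on $d$ that $a_d$ and $b_d$ have no cohomology in degrees $i\geq2$. Let $c_d$ be the image of $a_d\to b_d$. From \eqref{Cartier} we have exact sequences
\[
0\to a_{d/p}\to a_d\to c_d\to0,\qquad0\to c_d\to b_d\to b_{d/p}\to0,
\]
where the terms of weight $d/p$ are zero if $p\nmid d$. By the induction hypothesis, $H^i(a_d)\to H^i(b_d)$ is surjective for $i\geq2$. Together with \eqref{shift}, this gives $\dim H^i(a_d)\leq\dim H^{i+2}(a_d)$ for $i\geq2$. These dimensions vanish for large $i$, so $H^i(a_d)=0$ for all $i\geq2$, and then $H^i(b_d)=0$ as well.
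\end{proof}

\begin{theorem}\label{thm:free}
For every free algebra $P$, the determinant induces isomorphisms
\[
\Tor_*(\GL(P))\cong\Tor_*(\KK(P))\cong\Tor_*(\WW(P))\cong{\textstyle\bigwedge^*}\HH_1(P).
\]
\end{theorem}

\begin{proof}
The last two isomorphisms follow from $\KK(P)\cong\GG(\kk)\ot\WW(P)$ and Propositions \ref{prop:W} and \ref{prop:PQ}. By Lemma \ref{lem:theta}, it remains to show that the map from $Y=\varinjlim Y_n$ to $\BB(\WW(P))$ is a weak equivalence. Taking unions and extending scalars, we may assume that $X$ is finite and $\kk$ is perfect.

By \eqref{dual} we have $Y_n^\vee=\mathcal O_n(R^\bullet)^{\mathbf{GL}_n}$. The maps $\delta_n\colon\WW(R^\bullet)\to Y_n^\vee$ are compatible with each other, and $\delta_n$ is bijective in weights at most $n$ by Proposition \ref{prop:W}. Thus $Y^\vee=\WW(R^\bullet)$, and we have to study a map of cosimplicial algebras
\[
\phi\colon(\WW(P)^\vee)^{\ot\bullet}\longrightarrow\WW(R^\bullet).
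\]
In each degree both sides are polynomial algebras on generators of positive weight, by Proposition \ref{prop:W} and the self-duality of $\Lambda$.

We claim that $Q(\phi)$ is a weak equivalence. The normalisation of its source is $\Prim(\WW(P))^\vee$ in degree $1$, which has dimension $\nu_d$ in weight $d$. Its target is $\HH_1(R^\bullet)$. By Proposition \ref{prop:key}, and because there are no coboundaries in degree $1$, it suffices to show that $Q(\phi)$ is injective in degree $1$. The composite of $\phi$ with $\delta_1\colon\WW(R^1)\to\mathcal O_1(R^1)=\GG(I)^\vee$ is dual to the projection $\GG(I)\to\WW(P)$. This projection is surjective on primitives by Proposition \ref{prop:PQ}, so its dual is injective on indecomposables. The claim follows.

A weak equivalence of cosimplicial vector spaces is a homotopy equivalence, so every $\Sym^j(Q(\phi))$ is a weak equivalence. These are the graded pieces of $\phi$ for the filtration by powers of the augmentation ideal. Since this filtration is finite in each weight, $\phi$ is a weak equivalence.
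\end{proof}

\section{The Loday--Quillen--Tsygan theorem}\label{sec:main}

In this section $A$ is an arbitrary algebra. A \emph{free resolution} of $A$ is a weak equivalence $P_\bullet\to A$ from a simplicial algebra whose terms are free on sets preserved by the degeneracies. The comonad of free algebras provides a functorial one, and any two are homotopy equivalent \cite{Qu}. The following objects are therefore well defined and functorial in $A$.

\begin{definition}\label{def:T}
For $i\geq1$ we put $T_i(A)=H_{i-1}(\HH_1(P_\bullet))$ and $\KK_i(A)=H_{i-1}(\KK(P_\bullet))$, the latter homology being taken in the category of abelian Hopf algebras.
\end{definition}

Let $\mathcal R$ be the diagonal of $\BB(\WW(P_\bullet))$. It is a simplicial abelian Hopf algebra with $\mathcal R_0=\kk$, and each $\mathcal R_m=\WW(P_m)^{\ot m}$ is a polynomial algebra. By Proposition \ref{prop:PQ}, $Q(\mathcal R)$ is the suspension of $\HH_1(P_\bullet)$, so that $H_i(Q(\mathcal R))=T_i(A)$. The next lemma makes essential use of the coproduct (compare \cite{GT} for the homotopy theory of such objects).

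\begin{lemma}\label{lem:Hurewicz}
The map $H_*(\mathcal R^+)\to H_*(Q(\mathcal R))$ is surjective.
\end{lemma}

\begin{proof}
Put $W_s=\WW(P_s)$. By the Eilenberg--Zilber theorem, $H_*(\mathcal R^+)$ is computed by the double complex $(W_s^+)^{\ot m}$, $m\geq1$, of normalised bar complexes. The map in question is induced by the projection of the column $m=1$ onto $Q(W_\bullet)$.

Let $N_s=\bigcap_{j\geq1}\Hker(d_j)\subseteq W_s$ be the normalised complex of $W_\bullet$ in abelian Hopf algebras. The functor $Q$ is additive, so $Q(N_\bullet)$ is the normalised complex of $Q(W_\bullet)$. Let $x\in N_s^+$ represent a cycle in it. If $s=0$, then $[x]$ is a cycle of the double complex.

If $s\geq1$, let $Z\subseteq N_{s-1}$ be the Hopf algebra of cycles. Then $d_0x$ lies in $Z^+$ and vanishes in $Q(N_{s-1})$. The quotient $N_{s-1}\hq Z$ is trivial or embeds in the polynomial algebra $W_{s-2}$, so it is geometrically reduced. By Lemma \ref{lem:Q}, $d_0x=\sum_ly_lz_l$ with $y_l,z_l\in Z^+$. All faces of the $y_l$ and $z_l$ vanish. Hence $[x]\pm\sum_l[y_l|z_l]$, with the appropriate sign, is a cycle of the double complex lifting the class of $x$.
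\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $A$ be any algebra over a field $\kk$ of characteristic $p>0$.
\begin{itemize}
\item[1)] There is a natural isomorphism $\Tor_*(\GL(A))\cong H_*(\mathcal R)$.
\item[2)] Let $L$ be a simplicial vector space with $H_*(L)\cong T_*(A)$. There are isomorphisms of graded vector spaces
\[
\Tor_*(\GL(A))\cong H_*(\Sym(L))\cong H_*\Big(\prod_{i\geq1}K\big(\mathbb Z^{\oplus\dim T_i(A)},i\big);\kk\Big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
1). As a vector space, $\GL(A)^{\ot m}$ is a functor of the vector space $A$, and $P_\bullet\to A$ is a homotopy equivalence of simplicial vector spaces. So the first of the bisimplicial maps
\[
\BB(\GL(A))\longleftarrow\BB(\GL(P_\bullet))\longrightarrow\BB(\WW(P_\bullet))
\]
is a weak equivalence in each bar degree. The second is a weak equivalence in each degree of the resolution, by Theorem \ref{thm:free}. Both therefore induce weak equivalences of diagonals.

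\medskip

\noindent 2). The homotopy type of $L$ is determined by its homology, so we may take for $L$ the reduced chains on a wedge $\Sigma$ of spheres $\Delta^i/\partial\Delta^i$, with one $i$-sphere for each element of a basis of $T_i(A)$. By Lemma \ref{lem:Hurewicz} there is a map $L\to\mathcal R^+$ such that $L\to Q(\mathcal R)$ is a weak equivalence. It extends to an algebra map $f\colon\Sym(L)\to\mathcal R$.

Filter both sides by the powers of the augmentation ideal. The graded pieces $\Sym^j(L)\to\Sym^j(Q(\mathcal R))$ of $f$ are weak equivalences. Quillen's convergence theorem \cite[Theorem 6.12]{Qu2} says that, if a simplicial augmented commutative algebra is polynomial in each degree and equals $\kk$ in degree $0$, then the $j$-th power of its augmentation ideal has no homology in degrees less than $j$. It applies to both sides, so $f$ is a weak equivalence.

Finally, $\Sym(L)$ is the linearisation of the infinite symmetric product of $\Sigma$. By the Dold--Thom theorem \cite{DT}, the latter is weakly equivalent to the stated product.
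\end{proof}

\begin{remark}
The isomorphism in 2) depends on the choice of $f$. Its natural form, given by the same proof, is a functorial filtration of $\Tor_*(\GL(A))$ with graded pieces $H_*(\Sym^j(Q(\mathcal R)))$. The piece with $j=1$ is $T_*(A)$.
\end{remark}

\subsection{Homological stability}
The complexes $Y_n$ also give the range in which Theorem \ref{thm:main} applies to matrices of finite size.

\begin{theorem}\label{thm:stability}
For every algebra $A$, the map $\Tor_i(\GL_n(A))\to\Tor_i(\GL(A))$ is bijective for $i<n$ and surjective for $i=n$.
\end{theorem}

\begin{proof}
It suffices to show that, for every $n\geq1$, the cone of $\BB(\GL_{n-1}(A))\to\BB(\GL_n(A))$ has no homology in degrees less than $n$. Using a free resolution as in the previous proof, we may assume that $A=P$ is free.

For $J\subseteq\{1,\dots,n\}$, let $\GL_J(P)$ and $Y_J$ be defined using matrices with indices in $J$. Let $C_J$ be the subcomplex of $\BB(\GL_J(P))$ fixed by the diagonal torus. Taking invariants of a torus is exact, so Lemma \ref{lem:theta} gives weak equivalences $C_J\to Y_J$, compatible with inclusions. The two cubes $(C_J)$ and $(Y_J)$ thus have equivalent total complexes, where the vertex $J$ is shifted by $n-|J|$.

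Permutation matrices act trivially on $Y_J$. Hence $Y_J=Y_{|J|}$ canonically, and every edge of the cube is the stabilisation map $\sigma$. The total complex of $(Y_J)$ is $\bigoplus_s\bigwedge^s(\kk^n)\ot Y_{n-s}$, and its cubical differential is $\iota\ot\sigma$, where $\iota$ is contraction with the linear form $\ell(x)=\sum_ix_i$. The decomposition $\kk^n=\kk\,(1,0,\dots,0)\oplus\ker\ell$ shows that the cone of $Y_{n-1}\to Y_n$ is a direct summand.

It remains to see that the total complex of $(C_J)$ has no homology in degrees less than $n$. Passing to the associated graded for the filtration by tensor degree, we may replace $\GL_J(P)$ by $\Gamma(M_J(P))=\bigotimes_{i,j\in J}\Gamma(Pe_{ij})$. The cube is then graded by matrices $(d_{ij})$ of natural numbers. Torus invariance means that the $i$-th row and the $i$-th column have the same sum, for all $i$.

If the $i$-th row is zero, so is the $i$-th column. The edges in direction $i$ are then isomorphisms in this multidegree, and the total complex is acyclic. If no row is zero, only the vertex $J=\{1,\dots,n\}$ contributes. Its homology is $\bigotimes_{i,j}\Tor_*(\Gamma(P))_{d_{ij}}$ by the K\"unneth formula. At least $n$ of the $d_{ij}$ are non-zero, so this vanishes in degrees less than $n$.
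\end{proof}

\section{Smooth commutative algebras}\label{sec:smooth}

In this section $\kk$ is perfect, and we compute $T_*(A)$ in terms of differential forms. For any algebra $A$, the Hochschild complexes of the $P_s$ give a natural long exact sequence
\begin{equation}\label{LES}
\dots\to T_i(A)\to\HH_i(A)\to H_i(\HH_0(P_\bullet))\to T_{i-1}(A)\to\cdots.
\end{equation}

Let $A$ be smooth and commutative, so that $\HH_i(A)=\Omega^i_A$. The Cartier operator $\mathcal C$ maps the closed forms $Z\Omega^i_A$ onto $\Omega^i_A$, and its kernel is $B_1\Omega^i_A=d\Omega_A^{i-1}$. As in \cite[0.2]{Il}, we put $B_{r+1}\Omega^i_A=\mathcal C^{-1}(B_r\Omega^i_A)$ and $B_\infty\Omega^i_A=\bigcup_rB_r\Omega^i_A$.

\begin{lemma}\label{lem:poly}
If $A$ is a polynomial algebra, then $\Omega^i_A\to H_i(\HH_0(P_\bullet))$ is surjective with kernel $B_\infty\Omega^i_A$.
\end{lemma}

\begin{proof}
We may assume that $A=\kk[x_1,\dots,x_d]=\kk[\mathbb N^d]$. For a monoid $M$, let $\mathcal X(M)$ be the realisation of its cyclic nerve. Its homology is $\HH_*(\kk[M])$, and it is a CW complex for the action of the circle group $\mathbb T$ \cite{FG}. The fixed set of each finite subgroup is naturally homeomorphic to $\mathcal X(M)$ \cite[Section 2]{BHM}, and the fixed set of $\mathbb T$ is a point.

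If $M$ is free, $\mathcal X(M)$ is the disjoint union of a point and of one space $\mathbb T\times_{C_j}\Delta^{N-1}$ for each cyclic word $w^j$ of length $N$, with $w\in\mathcal L$. The components of $\mathcal X(M)/\mathbb T$ are therefore contractible.

Let $M_\bullet\to\mathbb N^d$ be the comonad resolution by free monoids, and take $P_\bullet=\kk[M_\bullet]$. By the previous paragraph, the map in the statement is the one induced in homology by $|\mathcal X(M_\bullet)|\to|\mathcal X(M_\bullet)|/\mathbb T$. The map $|\mathcal X(M_\bullet)|\to\mathcal X(\mathbb N^d)$ is a weak homotopy equivalence on all fixed sets, hence a $\mathbb T$-homotopy equivalence. So we may replace $|\mathcal X(M_\bullet)|$ by $\mathcal X(\mathbb N^d)=\mathcal X(\mathbb N)^d$.

In multidegree $0$ this space is a point, and the assertion is clear. Its component of multidegree $m\neq0$ is $\mathbb T$-equivalent to the torus $\prod_{m_l>0}\mathbb T/C_{m_l}$, on which $\mathbb T$ acts through the cocharacter $m$. Its homology is the multidegree $m$ part $x^m\bigwedge(dx_l/x_l:m_l>0)$ of $\Omega^*_A$. The orbit space is the quotient of this torus by the circle with primitive cocharacter $m'=m/\gcd(m)$. Thus the map in homology is surjective, and its kernel consists of the forms divisible by $\sum_lm'_l\,dx_l/x_l$.

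If $m\notin p\mathbb N^d$, these are exactly the closed forms of multidegree $m$, and they are all exact. If $m\in p\mathbb N^d$, all forms of multidegree $m$ are closed, and $\mathcal C$ is the semilinear bijection which replaces $x^m$ by $x^{m/p}$. By induction, the kernel is the multidegree $m$ part of $B_\infty\Omega^*_A$.
\end{proof}

\begin{theorem}\label{thm:smooth}
Let $A$ be a smooth commutative algebra over a perfect field. Then \eqref{LES} induces isomorphisms
\[
T_i(A)\cong B_\infty\Omega^i_A,\qquad H_i(\HH_0(P_\bullet))\cong\Omega^i_A/B_\infty\Omega^i_A.
\]
\end{theorem}

\begin{proof}
For polynomial algebras this follows from Lemma \ref{lem:poly}. In general, choose a simplicial resolution $A_\bullet\to A$ by commutative polynomial algebras. The diagonal of the comonad resolutions of the $A_s$ is a free resolution of $A$, so there is a spectral sequence
\[
E^2_{s,i}=H_s(B_\infty\Omega^i_{A_\bullet})\Longrightarrow T_{s+i}(A).
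\]
Call a functor $\Phi$ \emph{acyclic} if $\Phi(A_\bullet)\to\Phi(A)$ is a weak equivalence. The $\Omega^i$ are acyclic because $A$ is smooth. We have $B_1\Omega^0=0$ and exact sequences
\begin{gather*}
0\to B_1\Omega^i\to Z\Omega^i\xrightarrow{\mathcal C}\Omega^i\to0,\qquad0\to Z\Omega^i\to\Omega^i\xrightarrow{d}B_1\Omega^{i+1}\to0,\\
0\to B_1\Omega^i\to B_{r+1}\Omega^i\xrightarrow{\mathcal C}B_r\Omega^i\to0.
\end{gather*}
Induction on $i$ and then on $r$ shows that all $B_r\Omega^i$ are acyclic, and hence so is $B_\infty\Omega^i$. The spectral sequence gives $T_i(A)\cong B_\infty\Omega^i_A$. By naturality for $A_0\to A$, the map $T_i(A)\to\Omega^i_A$ is the inclusion, and \eqref{LES} yields the second isomorphism.
\end{proof}

\begin{remark}
If $\dim A\leq2$, only the spaces $K(\mathbb Z,1)$ and $K(\mathbb Z,2)$ occur in Theorem \ref{thm:main}, which then reads
\[
\Tor_*(\GL(A))\cong{\textstyle\bigwedge}(B_\infty\Omega^1_A)\ot\Gamma(B_\infty\Omega^2_A),
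\]
with $B_\infty\Omega^i_A$ placed in degree $i$.
\end{remark}

\section{The fundamental group of the elementary Hopf algebra}\label{sec:pi1}

We finally compute $\pi_1(\EE(A))$ for an arbitrary algebra $A$. The functor $\Tor_*$ does not detect Hopf algebras such as $\GG(\kk)$, so the case $A=\kk$ needs a separate argument.

\begin{lemma}\label{lem:SL}
The Hopf algebra $\EE(\kk)$ is perfect, and all its central extensions split. In particular $\pi_1(\EE(\kk))=\mathbf0$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:det}, $B=\EE(\kk)$ is the union of the $\Dist(\mathbf{SL}_n)$. It is generated by the $\gamma_r(e_{ij})$ with $r\geq1$ and $i\neq j$ \cite[II.1.12]{Ja}. These have non-zero weights for the diagonal torus, so they vanish in $\ab(B)$, and $B$ is perfect.

Let $C\to B$ be a central extension with kernel $Z$, and put $\mathfrak g=\Prim(B)=\mathfrak{sl}_\infty$. The coalgebra map $a\ot b\mapsto a_1b_1\mathsf S(a_2)\mathsf S(b_2)$ on $C\ot C$ factors through a coalgebra map $c\colon B\ot B\to C$. For $x,y\in\mathfrak g$, the element $c(x\ot y)$ is primitive and lifts $[x,y]$. As $\mathfrak g=[\mathfrak g,\mathfrak g]$, we get an exact sequence
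\[
0\to\Prim(Z)\to\Prim(C)\to\mathfrak g\to0
\]
of modules for the adjoint action of $B$, which is trivial on $\Prim(Z)$.

If $p\nmid n$, then $\mathfrak{sl}_n^*$ is a direct summand of $M_n(\kk)^*$, so it has a good filtration. Hence $\Tor_1^B(\kk,\mathfrak g)=0$ by Lemma \ref{lem:good}, and the sequence has a $B$-linear section $\tau$. It is a Lie algebra map, since $[\tau x,\tau y]=x\cdot\tau y=\tau[x,y]$.

By Jacobson's formula, $\chi(x)=\tau(x)^p-\tau(x^p)$ is a $p$-semilinear map $\mathfrak g\to\Prim(Z)$. After extension of scalars to $S$, it is invariant under conjugation by the points of $B$. Conjugation by $1+te_{ij}$ sends $e_{ji}$ to $e_{ji}+t(e_{ii}-e_{jj})-t^2e_{ij}$. Therefore $t^p\chi(e_{ii}-e_{jj})=t^{2p}\chi(e_{ij})$ over every $\kk[t]/(t^N)$, and $\chi=0$.

Let $B_r\subseteq B$ be the distribution algebra of the $r$-th Frobenius kernel. Since $B_1$ is the restricted enveloping algebra of $\mathfrak g$, the space $\tau(\mathfrak g)$ generates a normal Hopf subalgebra $C_1\subseteq C$ which maps isomorphically onto $B_1$. Frobenius identifies $B\hq B_1$ with $B$, so the argument applies again to $C\hq C_1\to B\hq B_1$. We obtain normal Hopf subalgebras $C_1\subseteq C_2\subseteq\cdots$ with $C_r\cong B_r$, and their union splits the extension. The last assertion follows from \eqref{pi1}.
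\end{proof}

\begin{proposition}\label{prop:E}
If $P$ is a free algebra, then $\Tor_{>0}(\EE(P))=0$, $\EE(P)$ is perfect, and $\pi_1(\EE(P))=\mathbf0$. Every cleft central extension of $\EE(P)$ splits.
\end{proposition}

\begin{proof}
Put $B=\EE(P)$. The subalgebra $B\cap\GL_n(P)$ commutes with the copy of $\GG(P)$ in diagonal position $n+1$, which maps onto $\KK(P)$. So $\KK(P)$ acts trivially on $\Tor_*(B)$, and \eqref{LHS} has $E^2=\Tor_*(\KK(P))\ot\Tor_*(B)$. By Theorem \ref{thm:free}, the bottom row survives and accounts for the whole abutment. If $j>0$ were minimal with $\Tor_j(B)\neq0$, then $E^2_{0,j}$ would also survive. Hence $\Tor_{>0}(B)=0$, and in particular $Q(\ab(B))=0$.

Next we show that $Q(\pi_1(B))=0$. Let $Z=\Hker(\widetilde B\to B)$. By \eqref{pi1}, $Z\hq\pi_1(B)$ embeds in $\ab(\widetilde B)$, which is the free abelian Hopf algebra on the connected coalgebra $B$. This is $\Sym(B)$ with the group-like generator inverted, so it is geometrically reduced. By Lemma \ref{lem:Q}, $Q(\pi_1(B))\to Q(Z)$ is injective. The map $Q(Z)\to Q(\widetilde B)$ is injective by \eqref{five}, since $\Tor_2(B)=0$. The composite is zero because $\pi_1(B)\subseteq[\widetilde B,\widetilde B]$, so $Q(\pi_1(B))=0$.

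The weight grading of $B$ passes to the free Hopf algebra on $B$, and then to $\pi_1(B)$ and $\ab(B)$. The projection onto weight zero is a Hopf algebra endomorphism of $B$ which factors through $\EE(\kk)$, and it induces the projections of $\pi_1(B)$ and $\ab(B)$ onto weight zero. By Lemma \ref{lem:SL}, these two Hopf algebras reduce to $\kk$ in weight zero. As they have no indecomposables, they are trivial.

It follows that $[\widetilde B,\widetilde B]\to B$ is an isomorphism. So $\widetilde B\to B$ splits, and with it every cleft central extension of $B$.
\end{proof}

The next result is the counterpart for Hopf algebras of the description of $K_2$ as a Schur multiplier, due to M.~Kervaire and R.~Steinberg (see \cite[Section 5]{Mi}).

\begin{theorem}\label{thm:pi1}
For every algebra $A$, the Hopf algebra $\EE(A)$ is perfect, and there are natural isomorphisms $\ab(\GL(A))\cong\KK_1(A)$ and $\pi_1(\EE(A))\cong\KK_2(A)$.
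\end{theorem}

\begin{proof}
Put $G_s=\GL(P_s)$ and $E_s=\EE(P_s)$. The Hopf algebra $B=\EE(A)$ is a quotient of $E_0$, hence perfect. The functor $R\mapsto\GG(M_\infty(R))$ on non-unital algebras preserves kernels, intersections and surjections. So the Moore complex of $G_\bullet$ in $\Hopf$ is a resolution of $\GL(A)$. The homology sequence \cite{EV} of the extension $E_\bullet\to G_\bullet\to\KK(P_\bullet)$ gives an exact sequence
\[
\mathbf0\to\KK_2(A)\to\mathsf{St}\to\GL(A)\to\KK_1(A)\to\mathbf0,
\]
where $\mathsf{St}$ is the coequalizer of $d_0,d_1\colon E_1\to E_0$. The image of $\mathsf{St}$ is $B$, which proves the assertion about $\KK_1(A)$. By \eqref{pi1}, it remains to identify $\mathsf{St}$ with $[\widetilde B,\widetilde B]$ over $B$.

Let $L=\Hker(d_1\colon G_1\to G_0)$, and consider the normal Hopf subalgebras $N=d_0(L)$ and $N'=d_0(L\cap E_1)$ of $G_0$. Then $\GL(A)=G_0\hq N$ and $\mathsf{St}=E_0\hq N'$. From $[L,G_1]\subseteq L\cap E_1$ we get $[N,G_0]\subseteq N'$. Thus $G_0\hq N'\to\GL(A)$ is a central extension, and the commutator of its domain is $\mathsf{St}$. It is cleft, because a linear section of $P_0\to A$ induces a coalgebra section. Its pullback to $B$ therefore receives a morphism from $\widetilde B$, which restricts to a morphism $\alpha\colon[\widetilde B,\widetilde B]\to\mathsf{St}$ over $B$.

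Conversely, the pullback of $\widetilde B\to B$ to $E_0$ splits by Proposition \ref{prop:E}. This gives a lift $E_0\to[\widetilde B,\widetilde B]$ of $E_0\to B$. Since $E_1$ is perfect, the lift coequalizes $d_0$ and $d_1$ by Lemma \ref{lem:perfect}, so it induces $\beta\colon\mathsf{St}\to[\widetilde B,\widetilde B]$. Both $\mathsf{St}$ and $[\widetilde B,\widetilde B]$ are perfect central extensions of $B$. By the same lemma, $\alpha$ and $\beta$ are mutually inverse and natural.
\end{proof}

\subsection{Affine curves}
For commutative $A$, Proposition \ref{prop:det} shows that $\EE(A)$ is the kernel of the usual determinant $\GL(A)\to\GG(A)$, that is, the hyperalgebra of the formal special linear group. For curves its fundamental group can be written down explicitly.

\begin{theorem}\label{thm:curve}
Let $\kk$ be algebraically closed. Let $\mathcal Y$ be a smooth connected projective curve of $p$-rank $\gamma$, and let $A$ be the ring of functions on the complement of a set $D$ of $s\geq1$ points. Then
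\[
\pi_1(\EE(A))\cong\Dist\big(\mathbf G_m^{\gamma+s-1}\big).
\]
\end{theorem}

\begin{proof}
Write $\KK_i=\KK_i(A)$ and $\mathfrak l_i=H_i(\HH_0(P_\bullet))$. By Theorem \ref{thm:smooth}, $\mathfrak l_0=A$, $\mathfrak l_1=\Omega^1_A/B_\infty\Omega^1_A$ and $\mathfrak l_2=0$.

For a connected abelian Hopf algebra $H$, the kernel of the Verschiebung $\mathsf v\colon H\to H^{(p)}$ is the restricted enveloping algebra $u(\Prim(H))$. By Propositions \ref{prop:W} and \ref{prop:PQ}, $\mathsf v$ is surjective on each $\KK(P_j)$, with kernel $u(\HH_0(P_j))$. The functor $u$ is exact on abelian restricted Lie algebras, so there is an exact sequence
\[
u(\mathfrak l_2)\to\KK_3\xrightarrow{\mathsf v}\KK_3^{(p)}\to u(\mathfrak l_1)\to\KK_2\xrightarrow{\mathsf v}\KK_2^{(p)}\to u(\mathfrak l_0)\to\KK_1.
\]
As $\mathfrak l_2=0$, the connected Hopf algebra $\KK_3$ has no non-zero primitives and is trivial. The last map is the inclusion $u(A)\subseteq\GG(A)$. Hence $\mathsf v$ is surjective on $\KK_2$, and $\Prim(\KK_2)=\mathfrak l_1$.

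The Cartier operator turns a pole of order $e$ into one of order at most $\lceil e/p\rceil$. So every form in $\Omega^1_A$ is sent into $H^0(\mathcal Y,\Omega^1(D))$ by a power of $\mathcal C$, and $\mathfrak l_1$ is isomorphic to the largest subspace of $H^0(\mathcal Y,\Omega^1(D))$ on which $\mathcal C$ is bijective. The regular forms contribute $\gamma$ to its dimension. The space of residues, on which $\mathcal C$ acts by taking $p$-th roots, contributes $s-1$. Thus $\KK_2$ is the distribution algebra of a commutative formal Lie group of dimension $\gamma+s-1$.

Let $c_\bullet$ be the image of the middle map of \eqref{Cartier} for $P_\bullet$. Since $T_i(A)=0$ for $i\geq2$, the sequence $0\to c_\bullet\to\HH_1(P_\bullet)\to\HH_1(P_\bullet)\to0$ shows that $H_i(c_\bullet)=0$ for $i\geq1$. Therefore the $p$-th power map $\xi$ is bijective on $H_1(\overline{\HH}_0(P_\bullet))=\mathfrak l_1$. The Frobenius kernels of our formal group are then iterated extensions of copies of $\mu_p$, hence of multiplicative type, and the group is a formal torus. We conclude by Theorem \ref{thm:pi1}.
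\end{proof}

\begin{remark}
For $A=\kk[t,t^{-1}]$ we get $\pi_1(\EE(A))\cong\Dist(\mathbf G_m)$, which is one-dimensional like the centre of an affine Kac--Moody algebra. In characteristic zero the Schur multiplier $\Omega^1_A/dA$ of a curve of genus $g$ has dimension $2g+s-1$. In characteristic $p$ the number $2g$ is replaced by the $p$-rank, so the fundamental group distinguishes ordinary from supersingular elliptic curves.
\end{remark}

\end{document}
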